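\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm-no-num}{Theorem}
\newtheorem*{cor-no-num}{Corollary}
\newcommand{\mypar}{\par\medskip\noindent\refstepcounter{thm}\textbf{(\thethm)}\ }

\newcommand{\Dcal}{\mathcal D}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
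\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Picard group of $\Mcal_3$, $\Mcal_4$ and $\Mcal_5$]{Picard group of moduli of curves of genus three, four and five: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Di Lorenzo's theorem that, over any field, the Hodge class freely generates the Picard group of $\Mcal_g$ for $3\leq g\leq 5$. The argument combines Mumford's isomorphism with the equations of canonical curves, and it is the same in every characteristic. The classes of the hyperelliptic, theta-null and trigonal divisors come out along the way.
\end{abstract}
\maketitle

\section*{Introduction}
Line bundles on moduli stacks of curves have been studied since Mumford's paper \cite{Mum65}. Over the complex numbers, Harer \cite{Har} and Arbarello and Cornalba \cite{AC} proved that for $g\geq 3$ the group $\Pic(\Mcal_g)$ is infinite cyclic, generated by the first Chern class $\lambda_1$ of the Hodge bundle. In positive characteristic, Moriwaki \cite{Mor} obtained this with rational coefficients, and Di Lorenzo \cite{DL} then treated integral coefficients in low genus.

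\begin{thm-no-num}
Let $k$ be any field and let $3\leq g\leq 5$. Then $\Pic(\Mcal_g)$, where $\Mcal_g$ is the stack of smooth curves of genus $g$ over $k$, is the free abelian group on $\lambda_1$.
\end{thm-no-num}

The proof in \cite{DL} presents stacks of smooth complete intersections as quotients, and computes the classes of their discriminants by equivariant intersection theory. Other computations of these classes are in \cite{Ben} and \cite{DL22}. Fringuelli and Viviani \cite{FV} extended the theorem to all $g\geq 3$ in characteristic different from two, starting from the complex case and using a flatness theorem for Picard schemes of stacks. In characteristic two they rely on \cite{DL}. Over $\mathbb C$, the whole integral Chow ring of $\Mcal_3$ is computed in \cite{Bis}.

In this paper we show that the locus of singular complete intersections can be ignored altogether. Let $\Ucal_g\subset\Mcal_g$ be the locus where the canonical model is a complete intersection. A curve of $\Ucal_g$, together with coordinates and equations, is a point of an open subset of an affine space. Whatever the complement of that open subset may be, it follows that $\Pic(\Ucal_g)$ is generated by determinants of bundles of coordinates and equations. By Mumford's isomorphism, these determinants are multiples of $\lambda_1$.

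This settles genus four. In genus three and five one divisor is missing from $\Ucal_g$, and we need its class. The localization sequence gives this class only up to an integer factor. We determine the factor by writing down one family of curves over $\bar k[[t]]$ in each genus. We thus also obtain the corollary of \cite{DL}, whose formulas go back over $\mathbb C$ to \cite{HM} and \cite{Tei}.

\begin{cor-no-num}
The hyperelliptic divisor $\Hcal_3$, the theta-null divisor $\Mcal_4^{\rm ev}$ defined in \textup{(\ref{par:theta})} and the trigonal divisor $\Tcal_5$ have classes $9\lambda_1$, $34\lambda_1$ and $8\lambda_1$ respectively.
\end{cor-no-num}

Besides textbook facts on curves and their moduli, we use two classical results, stated in (\ref{par:mumford}) and (\ref{par:petri}): Mumford's isomorphism and the Noether--Petri theorem. We use no result of \cite{DL}, \cite{Har} or \cite{Mor}.

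Several ingredients are borrowed. The reduction to complete intersections and the adjunction relation in the proof of Theorem \ref{thm:M5} are from \cite{DL}. The test curves in Lemma \ref{lm:order} are the usual ones, see \cite{HM} and \cite{AC}. The multiplication maps and the two families of Section \ref{sec:mg} are known from the theory of fibred surfaces: see Reid \cite{Reid} for genus three and Tenni \cite{Ten} for genus five. The genus five family, whose equations are Pfaffians, also appears in \cite{FS}. Our contribution is to notice that these ingredients and Mumford's isomorphism suffice to prove the theorem over every field.

\subsection*{Structure of the paper}
In Section \ref{sec:Ug} we show that $\lambda_1$ generates $\Pic(\Ucal_g)$ (Proposition \ref{prop:Ug}). In Section \ref{sec:mg} we pass from $\Ucal_g$ to $\Mcal_g$, one genus at a time (Theorems \ref{thm:M3}, \ref{thm:M4} and \ref{thm:M5}).

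\section{Picard group of moduli of canonical complete intersections}\label{sec:Ug}
This section introduces the bundles of equations of a canonical curve, and uses them to find a generator of $\Pic(\Ucal_g)$. Throughout, $3\leq g\leq 5$, and $\bar k$ is an algebraic closure of the base field $k$. We write $c_1(V)$ for the class of $\det V$ in the Picard group.

\subsection{The stack $\Ucal_g$}\leavevmode

\mypar\label{par:excision}
The stacks $\Mcal_g\subset\overline{\Mcal}_g$ are smooth and geometrically integral \cite{DM}. On a smooth integral stack, a line bundle that is trivial on a dense open substack is an integral combination of the prime divisors in the complement: take the divisor of a trivializing section. In particular, it is trivial if the complement has codimension at least two.

\mypar\label{par:mumford}
Let $\pi$ be the universal curve and $\omega$ its relative dualizing sheaf. Set $E_n=\pi_*\omega^{\otimes n}$ and $E=E_1$, so that $\lambda_1=c_1(E)$. These are vector bundles compatible with base change, and $E_n$ has rank $(2n-1)(g-1)$ for $n\geq 2$. Mumford's isomorphism \cite[Theorem 5.10]{Mum77} is the relation
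\[ c_1(E_n)=(6n^2-6n+1)\lambda_1 \]
in the Picard group of the stack of smooth curves over $\Spec\ZZ$. By base change it holds over $k$. We also have $c_1(\Sym^nE)=\binom{n+g-1}{g}\lambda_1$, as for any bundle of rank $g$.

\mypar\label{par:petri}
Let $C$ be a non-hyperelliptic curve of genus $g$ over an algebraically closed field of any characteristic. The Noether--Petri theorem \cite{SD} says that the maps $\Sym^nH^0(\omega_C)\to H^0(\omega_C^{\otimes n})$ are surjective, and it describes the ideal of the canonical model. This ideal is generated by a quartic if $g=3$, and by a quadric and a cubic if $g=4$. If $g=5$ it is generated by quadrics and cubics, and it is generated by three quadrics exactly when $C$ is not trigonal.

\mypar\label{par:hyp}
In every characteristic, the hyperelliptic curves are the smooth curves $y^2+hy+f=0$, with $h$ and $f$ binary forms of degrees $g+1$ and $2g+2$. There are $3g+5$ coefficients, and the changes of variables have orbits of dimension $g+6$. So the hyperelliptic locus $\Hcal_g$, which we take reduced, is irreducible of codimension $g-2$.

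On $\Ncal_g=\Mcal_g\smallsetminus\Hcal_g$ the maps $\Sym^nE\to E_n$ are surjective. Their kernels $I_n$ are therefore vector bundles compatible with base change, and (\ref{par:mumford}) gives
\begin{equation}\label{eq:In}
c_1(I_n)=\left(\binom{n+g-1}{g}-(6n^2-6n+1)\right)\lambda_1 .
\end{equation}
We set $\Ucal_3=\Ncal_3$ and $\Ucal_4=\Ncal_4$. We let $\Ucal_5\subset\Ncal_5$ be the locus of non-trigonal curves, that is, the open substack where $E\otimes I_2\to I_3$ is surjective.

\subsection{The Picard group of $\Ucal_g$}

\begin{prop}\label{prop:Ug}
The class $\lambda_1$ generates $\Pic(\Ucal_g)$.
\end{prop}
\begin{proof}
Let $(d_1,\dots,d_{g-2})$ be $(4)$, $(2,3)$ or $(2,2,2)$, for $g=3,4,5$ respectively. Let $\Vcal\to\Ucal_g$ be the total space of $E^{\oplus g}\oplus\bigoplus_jI_{d_j}$. Its points are curves $C$ with differentials $x_1,\dots,x_g$ and equations $f_1,\dots,f_{g-2}$. Let $\Pcal\subset\Vcal$ be the locus where the $x_i$ form a basis and the $f_j$ generate the canonical ideal.

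The complement of $\Pcal$ is the union of the zero loci of the following sections of line bundles:
\begin{itemize}
\item for every $g$, the section $x_1\wedge\dots\wedge x_g$ of $\det E$;
\item for $g=3$, the section $f_1$ of $I_4$;
\item for $g=4$, the sections $f_1$ of $I_2$ and $f_2$ of $I_3/(E\otimes I_2)$;
\item for $g=5$, the section $f_1\wedge f_2\wedge f_3$ of $\det I_2$.
\end{itemize}
Locally on $\Ucal_g$, each of these is a fibre coordinate or the determinant of a matrix of independent fibre coordinates. So each cuts out a prime divisor of $\Vcal$. By \eqref{eq:In}, the classes of these divisors are multiples of $\lambda_1$.

Next we show that $\Pic(\Pcal)=0$. Let $B$ be the open subset of the affine space $\bigoplus_jH^0(\PP^{g-1},\Ocal(d_j))$ where the forms cut out a smooth curve, and let $X\to B$ be the family of these curves. Given an $S$-point of $\Pcal$, the $x_i$ embed $C$ in $\PP^{g-1}_S$. The $f_j$ cut out $C$, because they do so on fibres and $C$ is flat. We get a point $b\in B(S)$ and an isomorphism $\Ocal_{X_b}(1)\simeq\omega_{X_b/S}$. Conversely, such a pair gives back an $S$-point of $\Pcal$, since a smooth complete intersection of these degrees is connected of genus $g$, with ideal generated by its equations.

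Since $\sum d_j-g=1$, adjunction provides one isomorphism $\Ocal_X(1)\simeq\omega_{X/B}$. Over $S$, any other differs from it by a unit of $S$. Hence $\Pcal\simeq B\times\GG_m$ is open in an affine space, and $\Pic(\Pcal)=0$.

By (\ref{par:excision}), the pullback to $\Vcal$ of any line bundle on $\Ucal_g$ is a multiple of $\lambda_1$. Restricting to the zero section of $\Vcal$ finishes the proof.
\end{proof}

\section{Picard group of moduli of curves of genus three, four and five}\label{sec:mg}
We now put back the curves that are missing from $\Ucal_g$. Two lemmas serve for this: the first is standard, and the second bounds the multiplicity of a degeneracy divisor. We set $R=\bar k[[t]]$.

\begin{lm}\label{lm:order}
The class $\lambda_1$ has infinite order in $\Pic(\Mcal_g)$.
\end{lm}
\begin{proof}
We may assume $k=\bar k$. If $n\lambda_1=0$, then $n\lambda_1=\sum_{0\leq i\leq g/2}a_i\delta_i$ on $\overline{\Mcal}_g$, where the $\delta_i$ are the boundary classes. We take degrees on three kinds of complete families.

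For $i\geq 1$, attach a fixed pointed curve of genus $i$ at a moving point of a fixed curve of genus $g-i\geq 2$. The Hodge bundle is trivial, $\deg\delta_i=2-2(g-i)\neq 0$, and the other $\delta_j$ have degree zero. So $a_i=0$.

Next, glue a moving point of a fixed curve of genus $g-1$ to a fixed point, and take the stable model. The Hodge bundle is an extension of trivial bundles and $\deg\delta_0=2-2g$. So $a_0=0$.

Finally, attach to a fixed pointed curve of genus $g-1$ an elliptic tail with nonconstant $j$-invariant. The discriminant of the tail is a nonzero section of $12\lambda_1$ with zeros, so $\deg\lambda_1>0$. Hence $n=0$.
\end{proof}

\begin{lm}\label{lm:arc}
Let $\mu:V\to W$ be a map of vector bundles on an open substack $\Xcal\subset\Mcal_g$, which is an isomorphism outside a prime divisor $\Dcal$. Suppose that $\gamma:\Spec R\to\Xcal$ sends the closed point into $\Dcal$, and that the cokernel of $\gamma^*\mu$ is generated by $r$ elements killed by $t$. Then $c_1(W)-c_1(V)=m[\Dcal]$ with $0\leq m\leq r$.
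\end{lm}
\begin{proof}
The divisor of $\det\mu$ is $m\Dcal$ for some $m\geq 0$, so $\gamma^*\det\mu$ vanishes to order at least $m$. This order is the length of the cokernel of $\gamma^*\mu$, which is at most $r$.
\end{proof}

\subsection{Genus three case}\leavevmode

\mypar\label{par:arc3}
The map $\mu:\Sym^2E\to E_2$ of bundles of rank six is an isomorphism outside $\Hcal_3$. Take a hyperelliptic curve $C$ over $\bar k$, written as in (\ref{par:hyp}), and identify $\PP^1$ with the conic $Q=x_0x_2-x_1^2=0$. Then $h$ and $f$ are restrictions of ternary forms $G_2$ and $G_4$, of degrees two and four. In the total space of $\Ocal(2)$ over $\PP^2_R$, with fibre coordinate $y$, define $X$ by
\[ Q=ty,\qquad y^2+G_2y+G_4=0. \]
The second equation makes $X$ proper over $R$. Its special fibre is $C$, which is smooth of codimension two, so $X$ is smooth over $R$ by the Jacobian criterion. The ambient threefold has canonical bundle $\Ocal(-5)$, so $\omega_{X/R}\simeq\Ocal(-5+2+4)=\Ocal(1)$. Thus $X$ defines $\gamma:\Spec R\to\Mcal_3$, the $x_i$ form a basis of $\gamma^*E$, and $y\in\gamma^*E_2$.

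On $C$, the products $x_ix_j$ span the five-dimensional space of binary quartics. This space does not contain $y$, because $C\to\PP^1$ has degree two. By Nakayama's lemma, $y$ generates the cokernel of $\gamma^*\mu$. It is killed by $t$, because $ty=Q$.

\begin{thm}\label{thm:M3}
We have $[\Hcal_3]=9\lambda_1$, and $\Pic(\Mcal_3)$ is free on $\lambda_1$.
\end{thm}
\begin{proof}
By (\ref{par:mumford}), $c_1(E_2)-c_1(\Sym^2E)=13\lambda_1-4\lambda_1$. So Lemma \ref{lm:arc} and (\ref{par:arc3}) give $9\lambda_1=m[\Hcal_3]$ with $0\leq m\leq 1$, and Lemma \ref{lm:order} excludes $m=0$. By Proposition \ref{prop:Ug} and (\ref{par:excision}), the classes $\lambda_1$ and $[\Hcal_3]$ generate $\Pic(\Mcal_3)$. Hence $\lambda_1$ alone generates it, and freely by Lemma \ref{lm:order}.
\end{proof}

\subsection{Genus four case}

\begin{thm}\label{thm:M4}
The group $\Pic(\Mcal_4)$ is free on $\lambda_1$.
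\end{thm}
\begin{proof}
The complement of $\Ucal_4$ has codimension two. Apply Proposition \ref{prop:Ug}, (\ref{par:excision}) and Lemma \ref{lm:order}.
\end{proof}

\mypar\label{par:theta}
The curves of $\Ucal_4$ having a theta characteristic with two independent sections are those whose quadric is a cone. Let $\Mcal_4^{\rm ev}$ be the closure in $\Mcal_4$ of the divisor cut out by the discriminant of the quadric. On the smooth cover $\Pcal\to\Ucal_4$, this is the discriminant of the generic quadratic form in four variables. So $\Mcal_4^{\rm ev}$ is reduced in characteristic different from two. In characteristic two the discriminant is the square of a Pfaffian, and $\Mcal_4^{\rm ev}$ is twice a reduced divisor.

\begin{cor}
The class of $\Mcal_4^{\rm ev}$ is $34\lambda_1$.
\end{cor}
\begin{proof}
The discriminant is a section of $(\det E)^{\otimes 2}\otimes I_2^{\otimes -4}$, and $c_1(I_2)=-8\lambda_1$ by \eqref{eq:In}.
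\end{proof}

\subsection{Genus five case}\leavevmode

\mypar\label{par:trig}
On $\Ncal_5$, the map $\mu:E\otimes I_2\to I_3$ of bundles of rank $15$ degenerates exactly at the trigonal curves. Let $C$ be such a curve over $\bar k$, and let $A$ be its $g^1_3$. The system $|\omega_C\otimes A^{-1}|$ is a net of degree five by Riemann--Roch, and it has no base points by Clifford's theorem. As five is prime, it maps $C$ birationally onto a plane quintic. This quintic has arithmetic genus six, so it has a single double point, resolved by one blow-up. We place this point at $p=[0:0:1]$.

Conversely, the quintics singular at $p$ form a very ample system on the blown-up plane. Its smooth members have genus five, they are trigonal by projection from $p$, and they are canonically embedded by the conics through $p$. The trigonal locus is thus the image of a nonempty open subset of a projective space. Being the zero set of $\det\mu$, it is a prime divisor of $\Ncal_5$. We write $\Tcal_5$ for this divisor and for its closure in $\Mcal_5$.

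\mypar\label{par:equations}
Fix a trigonal curve $C$, with quintic $f(x,y,z)$. Its canonical embedding is given by the substitution
\[ \sigma:(w_0,\dots,w_4)\longmapsto(x^2,xy,xz,y^2,yz). \]
Set $a=(w_0,w_1,w_2)$ and $b=(w_1,w_3,w_4)$, so that $\sigma(a)=x\,(x,y,z)$ and $\sigma(b)=y\,(x,y,z)$. The kernel of $\sigma$ is the ideal of the cubic scroll, generated by the three entries of the cross product $a\times b$. The image of $\sigma$ in degree $n$ consists of the forms of degree $2n$ in the ideal $(x,y)^n$.

Since $f\in(x,y)^2$, there is a triple $q$ of quadrics with $f=(x,y,z)\cdot\sigma(q)$. The cubics $F=a\cdot q$ and $G=b\cdot q$ then satisfy $\sigma(F)=xf$ and $\sigma(G)=yf$. A quadric containing $C$ lies in the kernel of $\sigma$, for degree reasons. A cubic containing $C$ maps to $\ell f\in(x,y)^3$ with $\ell$ linear, and $\ell\in(x,y)$ because $p$ is only a double point. By (\ref{par:petri}), the ideal of $C$ is therefore generated by $a\times b$, $F$ and $G$.

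\mypar\label{par:arc5}
Let $X\subset\PP^4_R$ be the schematic closure of the subscheme of $\PP^4_{\bar k((t))}$ defined by the three entries of
\[ Q=a\times b-tq. \]
It is flat over $R$, so both its fibres have dimension at least one. Taking scalar products with $a$ and $b$, we find
\begin{equation}\label{eq:syz}
tF=-a\cdot Q,\qquad tG=-b\cdot Q.
\end{equation}
Hence $F$ and $G$ vanish on $X$, and the special fibre of $X$ is a subscheme of the integral curve $C$. It must then equal $C$, so $X$ is a smooth family of curves.

The generic fibre is a complete intersection of three quadrics, so $\omega_{X/R}\simeq\Ocal(1)$ there. This holds on all of $X$ by (\ref{par:excision}), since the special fibre is a principal prime divisor. Thus $X$ defines $\gamma:\Spec R\to\Ncal_5$, the $w_i$ form a basis of $\gamma^*E$, the entries of $Q$ lie in $\gamma^*I_2$, and $F,G\in\gamma^*I_3$. By (\ref{par:equations}) and Nakayama's lemma, $F$ and $G$ generate the cokernel of $\gamma^*\mu$. They are killed by $t$, by \eqref{eq:syz}.

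\begin{thm}\label{thm:M5}
We have $[\Tcal_5]=8\lambda_1$, and $\Pic(\Mcal_5)$ is free on $\lambda_1$.
\end{thm}
\begin{proof}
By (\ref{par:excision}), $\Pic(\Mcal_5)$ injects into $\Pic(\Ncal_5)$, so we may work on $\Ncal_5$. Formula \eqref{eq:In} gives $c_1(I_2)=-7\lambda_1$ and $c_1(I_3)=-16\lambda_1$, whence $c_1(E\otimes I_2)=-32\lambda_1$. By Lemma \ref{lm:arc} and (\ref{par:arc5}),
\[ 16\lambda_1=m[\Tcal_5]\qquad\text{with } 0\leq m\leq 2. \]
Lemma \ref{lm:order} shows that $m\neq 0$ and that $[\Tcal_5]$ has infinite order.

Over $\Ucal_5$, the universal curve has conormal bundle $\pi^*I_2\otimes\omega^{\otimes -2}$ in $\Proj\Sym E$. The relative canonical bundle of $\Proj\Sym E$ restricts to $\pi^*\det E\otimes\omega^{\otimes-5}$. Adjunction reads
\[ \pi^*\det E\otimes\omega^{\otimes -5}\simeq\pi^*\det I_2\otimes\omega^{\otimes -6}\otimes\omega . \]
Cancelling $\omega^{\otimes-5}$ and pushing forward, we get $\lambda_1=c_1(I_2)=-7\lambda_1$ on $\Ucal_5$. Therefore $8\lambda_1=e[\Tcal_5]$ on $\Ncal_5$ for some integer $e$. Comparing the two relations gives $m=2e$, which forces $e=1$.

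By Proposition \ref{prop:Ug} and (\ref{par:excision}), the classes $\lambda_1$ and $[\Tcal_5]=8\lambda_1$ generate $\Pic(\Mcal_5)$. Lemma \ref{lm:order} completes the proof.
\end{proof}

\end{document}
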